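\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand\bE{\mathbb{E}}
\newcommand\bL{\mathbb{L}}
\newcommand\bM{\mathbb{M}}
\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\fL{\mathbf{L}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cD{\mathcal{D}}
\newcommand\cH{\mathcal{H}}
\newcommand\cL{\mathcal{L}}
\newcommand\cR{\mathcal{R}}
\newcommand\cT{\mathcal{T}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

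\begin{document}

\title[Fractional parabolic equations with general L\'evy operators]{Sharp weighted mixed-norm estimates for fractional parabolic equations with general L\'evy operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation
\[
\partial_t^\alpha u=Lu-\lambda u+f\quad\text{in }(0,T)\times\bR^d,
\]
where $\alpha\in(0,1]$ and $L$ is a nondegenerate L\'evy operator of order $\sigma\in(0,2]$, measurable in time, whose L\'evy measure may be singular. For each Muckenhoupt weight we give a necessary and sufficient condition on the L\'evy measure for well-posedness in the weighted mixed-norm spaces. We then characterize the measures for which every weight is allowed, settle the case $d=\sigma=1$ left open by Dong and Ryu, and find the sharp ranges of power weights and of exponents in the odd mixed-norm spaces. When there is no spatial weight, $L$ need not have an order. A comparison of symbols suffices, and the constants depend neither on $d$ nor on $\alpha$.
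\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{eq}
\partial_t^\alpha u=Lu-\lambda u+f\quad\text{in }\bR^d_T:=(0,T)\times\bR^d
\end{equation}
with zero initial data, for $T\in(0,\infty]$, $\lambda\ge0$, and $\alpha\in(0,1]$. The time derivative is taken in the sense of Caputo, and $L=(L_t)$ is a L\'evy operator:
\begin{equation}\label{op}
L_tv(x)=a_t^{ik}D_{ik}v(x)+b_t\cdot\nabla v(x)+\int_{\bR^d}\big(v(x+y)-v(x)-1_{|y|\le1}\,y\cdot\nabla v(x)\big)\nu_t(dy).
\end{equation}
Its symbol $\psi_t$ is defined by $L_te^{i\xi\cdot x}=-\psi_t(\xi)e^{i\xi\cdot x}$. We call $L$ nondegenerate of order $\sigma$ if $\re\psi_t$ and $|\psi_t|$ are both comparable to $|\xi|^\sigma$. Besides $-(-\Delta)^{\sigma/2}$, this class contains $-\sum_k(-D_{kk})^{\sigma/2}$ and operators with purely atomic L\'evy measures. No regularity in $t$ is assumed.

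For second-order operators and $\alpha<1$, Sobolev estimates with coefficients measurable in time are due to Dong and Kim \cite{DK19,DK21}. Choi and Ryu \cite{CR26} recently obtained estimates in Zygmund spaces from a frequency localized maximum principle.

For nonlocal operators and $\alpha=1$, weighted estimates are known when $\nu_t$ has a density comparable to a radial one. See \cite{DL23}, and also \cite{CKP26}, which allows variable order and kernels depending on $x$. Singular measures were studied in \cite{Z13,KKK19,DR25}, among other works. In \cite{DR25}, Dong and Ryu treat general L\'evy measures of order $\sigma$ in unweighted $L_p$. They prove weighted estimates when $d=1$ and $\sigma>1$, give a counterexample when $d\ge2$ or $\sigma<1$, and leave the case $d=\sigma=1$ open.

Equations with both kinds of nonlocality were considered in \cite{KPR21,DL23,YZ25}. The closest result to ours is that of Dong and Ryu \cite[Theorems 2.7 and 2.8]{DR26}. For nondegenerate operators with
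\begin{equation}\label{old}
\nu_t(dy)\le C|y|^{-d-\sigma}dy,
\end{equation}
they prove unique solvability and the estimate
\begin{equation}\label{introest}
\|\partial_t^\alpha u\|+\|(-\Delta)^{\sigma/2}u\|+\lambda\|u\|\le N\|f\|
\end{equation}
in $L_p(\omega_1dt;L_q(\omega_2dx))$ and in the odd space $L_q(\omega_2dx;L_p(\omega_1dt))$, for all $\omega_1\in A_p(\bR)$ and $\omega_2\in A_q(\bR^d)$.

The counterexample in \cite{DR25} shows that \eqref{old} cannot simply be dropped. We determine exactly what should replace it.

\begin{itemize}
\item For a given weight, \eqref{eq} is well posed in $L_p(\omega_1dt;L_q(\omega_2dx))$ if and only if the positive operators
\begin{equation}\label{introT}
g\mapsto r^\sigma\int_{|y|>r}\fint_{B_r(x+y)}g(z)\,dz\,\nu_t(dy),\qquad r\in2^{\bZ},
\end{equation}
are uniformly bounded on $L_q(\omega_2dx)$ (Theorem \ref{thm_main}). Well-posedness includes the continuity of $L$, as in \cite{DR25,DR26}. If $L$ is independent of $t$, the bound for $\lambda\|u\|$ alone already forces the condition. Theorem \ref{thm_odd} gives a criterion for the odd spaces.

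\item Every Muckenhoupt weight is allowed if and only if, for every $\varepsilon>0$,
\[
\nu_t(B_r(y))\le C_\varepsilon r^{-\sigma}(r/|y|)^{d-\varepsilon}\qquad\text{whenever }0<2r\le|y|
\]
(Corollary \ref{cor_all}). Condition \eqref{old} corresponds to the exponent $d+\sigma$ in place of $d-\varepsilon$. The new condition always holds when $d=\sigma=1$, which answers the question in \cite{DR25}.

\item For $\sigma<2$, an $A_q$ weight $|x|^\gamma$ is allowed for every operator if and only if $|\gamma|<\sigma q$. The odd space with $\omega_2=1$ is allowed for every operator if and only if $d|1/p-1/q|<\sigma$ (Corollary \ref{cor_range}).

\item In $L_p(\omega_1dt;L_q(dx))$, the function $|\xi|^\sigma$ can be replaced by an arbitrary real L\'evy symbol, with no scaling condition. The constants then depend only on $p$, $q$, $[\omega_1]_{A_p}$, and the ellipticity ratio (Theorem \ref{thm_free}).
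\end{itemize}
All our estimates are uniform in $\alpha\in(0,1]$. We do not treat kernels depending on $x$, or spatial weights for operators of variable order.

The proofs start from a Feynman--Kac formula along the paths of a stable subordinator. Related representations appear in \cite{HKT17,CKKW20}. For us the point is that, once a path is fixed, the time dependence of $L$ enters only through an average of the operators $L_t$, and such an average satisfies the same symbol bounds.

To obtain \eqref{introest}, we remove at frequency $2^j$ the jumps longer than $2^{m-j}$. The remaining operator has a rapidly decaying kernel, and the removed part is small for large $m$ provided that the operators \eqref{introT} satisfy an $\ell_2$-valued bound. We derive that bound from the scalar one by the bootstrap method of \cite{NSW78,DRF86,C88}. The operators \eqref{introT} and their connection with \cite{DRF86} were already used, without weights, in \cite{DR25}.

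Theorem \ref{thm_free} has a different proof. We interpolate between a bound for imaginary powers in $L_r$, which comes from transference \cite{CW77}, and a bound for high powers in $L_2$. Interpolation of powers has been used to compare other pairs of operators, for instance in \cite{AB07,KKW06}. We then change the exponent and the weight in time. This step follows the plan of \cite[Section 3]{DR26}, and we carry it out with a good-$\lambda$ argument in the manner of \cite{S05,AM07}.

Section \ref{sec_main} states the results, and Section \ref{sec_rep} contains the representation formula. Continuity of $L$ is characterized in Section \ref{sec_cont}. The weighted theorems are proved in Section \ref{sec_proof}, their corollaries in Section \ref{sec_cor}, and Theorem \ref{thm_free} in Section \ref{sec_free}. Appendix \ref{sec_app} collects auxiliary facts.

We use the following notation. The uncentered Hardy--Littlewood maximal operators in $t$ and $x$ are $\bM_t$ and $\bM_x$. Convolutions and the Fourier transform $\hat g(\xi)=\int e^{-i\xi\cdot x}g(x)dx$ act in $x$, and $\Psi(D)$ is the Fourier multiplier with symbol $\Psi$. For the kernels $\varphi,\phi,\zeta,\eta,\vartheta$ on $\bR^d$, a subscript $j\in\bZ$ denotes the dilation $\varphi_j(x):=2^{jd}\varphi(2^jx)$. For a function space $E$ we put $\|(g_j)\|_{E(\ell_2)}:=\|(\sum_j|g_j|^2)^{1/2}\|_E$. Standard facts about $A_p$ weights are taken from \cite[Chapter 7]{G14}.

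\section{Main results}\label{sec_main}

In \eqref{op}, $a_t$ is a nonnegative symmetric matrix, $b_t\in\bR^d$, and $\nu_t$ is a nonnegative measure on $\bR^d\setminus\{0\}$. We take them to be defined and Borel for all $t\in\bR$, with $|a_t|+|b_t|+\int(1\wedge|y|^2)\nu_t(dy)$ bounded in $t$. This bound enters none of the estimates. Let $0<\sigma_0\le\sigma\le2$ and $\Lambda\ge1$.

\begin{assumption}\label{as_nonde}
For all $t$ and $\xi$, we have $\re\psi_t(\xi)\ge\Lambda^{-1}|\xi|^\sigma$ and $|\psi_t(\xi)|\le\Lambda|\xi|^\sigma$.
\end{assumption}

The results on continuity use only half of this.

\begin{assumption}\label{as_upper}
For all $t$ and $\xi$, we have $|\psi_t(\xi)|\le\Lambda|\xi|^\sigma$.
\end{assumption}

Let $p,q\in(1,\infty)$. As in \cite{DR26}, $[\omega]_{p,q}\le K_0$ means that $\omega(t,x)=\omega_1(t)\omega_2(x)$ with $[\omega_1]_{A_p(\bR)}\le K_0$ and $[\omega_2]_{A_q(\bR^d)}\le K_0$. The standard and odd spaces are
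\begin{align*}
\bL_{p,q,\omega}(T)&:=L_p\big((0,T),\omega_1dt;L_q(\bR^d,\omega_2dx)\big),\\
\fL_{q,p,\omega}(T)&:=L_q\big(\bR^d,\omega_2dx;L_p((0,T),\omega_1dt)\big).
\end{align*}
The letter $E$ stands for either of them. Except in Theorem \ref{thm_free}, we take $\Psi(\xi):=|\xi|^\sigma$, so that $\Psi(D)=(-\Delta)^{\sigma/2}$.

Let $\cD:=C_c^\infty((0,\infty)\times\bR^d)$. The solution space $\cH(E)$ is the completion of $\cD|_{\bR^d_T}$ in the norm
\[
\|u\|_E+\|\partial_t^\alpha u\|_E+\|\Psi(D)u\|_E .
\]
It embeds in $E$, because the adjoints of $\partial_t^\alpha$ and $\Psi(D)$ map $C_c^\infty(\bR^d_T)$ into $E^*$. For $\alpha<1$ and $\sigma<2$, it is the space with zero initial condition used in \cite{DR26}; see Lemma 2.5 there and its proof.

\begin{definition}\label{def}
The operator $L$ is \emph{continuous in $E$} if
\begin{equation}\label{cont}
\|Lu\|_E\le N\|\Psi(D)u\|_E,\qquad u\in\cD .
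\end{equation}
It then extends to $\cH(E)$. Equation \eqref{eq} is \emph{well posed in $E$}, with constant $N$, if \eqref{cont} and the following two statements hold.

(a) For every $\lambda\ge0$, each solution $u\in\cH(E)$ of \eqref{eq} satisfies
\begin{equation}\label{est}
\|\partial_t^\alpha u\|_E+\|\Psi(D)u\|_E+\lambda\|u\|_E\le N\|f\|_E .
\end{equation}

(b) If $T<\infty$ or $\lambda>0$, then \eqref{eq} has a unique solution in $\cH(E)$ for each $f\in E$.
\end{definition}

For $j\in\bZ$, define
\[
\Av_jg(x):=\fint_{B_{2^{-j}}(x)}g(z)\,dz,\qquad J_{j,t}g(x):=\int_{|y|>2^{-j}}g(x+y)\nu_t(dy),
\]
and $\cT_{j,t}:=2^{-j\sigma}J_{j,t}\Av_j$. These are the operators \eqref{introT}. We omit the index $t$ when it is fixed or when the operators act on functions of $(t,x)$. For a weight $w$ on $\bR^d$, put
\[
[L]_{q,w}:=\esssup_{t\in(0,T)}\ \sup_{j\in\bZ}\ \|\cT_{j,t}\|_{L_q(w)\to L_q(w)} .
\]
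For $\lambda>0$, let $G_\lambda$ be the solution operator of \eqref{eq} in $L_2$. It is given explicitly in \eqref{G}.

Here is the result in the standard spaces.

\begin{theorem}\label{thm_main}
Let $\alpha\in(0,1]$, $T\in(0,\infty]$, $p,q\in(1,\infty)$, and $[\omega]_{p,q}\le K_0$. Let $L$ satisfy Assumption \ref{as_nonde}, and let $E=\bL_{p,q,\omega}(T)$.

(i) Equation \eqref{eq} is well posed in $E$ if and only if $[L]_{q,\omega_2}<\infty$. If $[L]_{q,\omega_2}\le K_1$, one can take $N=N(d,p,q,K_0,K_1,\Lambda,\sigma_0)$, and for $\lambda>0$ and $f\in\cD$ the solution is $G_\lambda f$.

(ii) Let $L$ be independent of $t$ and $T=\infty$. Suppose only that $\lambda\|G_\lambda f\|_E\le K\|f\|_E$ for some $K$ and all $\lambda>0$, $f\in\cD$. Then $[L]_{q,\omega_2}<\infty$.
\end{theorem}

In the odd spaces the criterion is vector valued.

\begin{theorem}\label{thm_odd}
Let the parameters and $L$ be as in Theorem \ref{thm_main}, and let $E=\fL_{q,p,\omega}(T)$. The following are equivalent.

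(a) Equation \eqref{eq} is well posed in $E$.

(b) The operator $L$ is continuous in $E$.

(c) There is $K_1<\infty$ such that
\begin{equation}\label{vec}
\|(\cT_jg_j)\|_{E(\ell_2)}\le K_1\|(g_j)\|_{E(\ell_2)}\quad\text{for all }(g_j)_{j\in\bZ}.
\end{equation}
Under (c), one can take $N=N(d,p,q,K_0,K_1,\Lambda,\sigma_0)$ in (a).
\end{theorem}

The next result identifies the operators for which the full conclusion of \cite{DR26} holds. Consider the condition that for every $\varepsilon>0$ there is $C_\varepsilon$ such that, for a.e.\ $t\in(0,T)$,
\begin{equation}\label{ball}
\nu_t(B_r(y))\le C_\varepsilon r^{-\sigma}(r/|y|)^{d-\varepsilon}\qquad\text{whenever }0<2r\le|y| .
\end{equation}

\begin{corollary}\label{cor_all}
Let $\alpha\in(0,1]$, $T\in(0,\infty]$, and let $L$ satisfy Assumption \ref{as_nonde}.

(i) If \eqref{ball} holds, then \eqref{eq} is well posed in $\bL_{p,q,\omega}(T)$ and $\fL_{q,p,\omega}(T)$ whenever $p,q\in(1,\infty)$ and $[\omega]_{p,q}\le K_0$. The constant depends only on $d,p,q,K_0,\Lambda,\sigma_0$, and $(C_\varepsilon)$. Every L\'evy operator $\cL$ satisfying Assumption \ref{as_upper} and \eqref{ball} is continuous in these spaces, so $\|\cL u\|_E$ may be added to the left side of \eqref{est}.

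(ii) Conversely, fix $p,q\in(1,\infty)$ and $\omega_1\in A_p(\bR)$. If \eqref{eq} is well posed in $\bL_{p,q,\omega}(T)$ for every $\omega_2\in A_q(\bR^d)$, then \eqref{ball} holds.
\end{corollary}

One can also fix the space and ask for all operators.

\begin{corollary}\label{cor_range}
Let $\alpha\in(0,1]$, $\sigma\in(0,2)$, $T\in(0,\infty]$, $p,q\in(1,\infty)$, and $\omega_1\in A_p(\bR)$.

(i) Let $\omega_2=|x|^\gamma$ with $-d<\gamma<d(q-1)$. Then \eqref{eq} is well posed in $\bL_{p,q,\omega}(T)$ for every nondegenerate $L$ of order $\sigma$ if and only if $|\gamma|<\sigma q$.

(ii) Let $\omega_2=1$. Then \eqref{eq} is well posed in $\fL_{q,p,\omega}(T)$ for every nondegenerate $L$ of order $\sigma$ if and only if $d|1/p-1/q|<\sigma$.
\end{corollary}

Our last result concerns the standard spaces without a spatial weight.

\begin{theorem}\label{thm_free}
Let $\alpha\in(0,1]$, $T\in(0,\infty]$, $p,q\in(1,\infty)$, $[\omega_1]_{A_p}\le K_0$, $\omega_2=1$, and $E=\bL_{p,q,\omega}(T)$. Let $\Psi$ be the symbol of any time-independent L\'evy operator, and assume that $\Psi$ is real. Let $L$ and $\cL$ be L\'evy operators whose symbols $\psi_t$ and $\chi_t$ satisfy
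\[
|\chi_t(\xi)|\le\Psi(\xi)\le\re\psi_t(\xi)\quad\text{for all }t,\xi .
\]

(i) For all $t$ and $v\in C_c^\infty(\bR^d)$, we have $\|\cL_tv\|_{L_q}\le N(q)\|\Psi(D)v\|_{L_q}$.

(ii) For all $\lambda\ge0$ and $u\in\cD$,
\[
\|\cL u\|_E+\lambda\|u\|_E\le N(p,q,K_0)\|\partial_t^\alpha u-Lu+\lambda u\|_E .
\]

(iii) If also $|\psi_t|\le\Lambda\Psi$, then \eqref{eq} is well posed in $E$, with this $\Psi$ in the definitions and with constant $N(p,q,K_0)\Lambda$.
\end{theorem}

\begin{remark}
(i) The operators of \cite{DR25,DR26} satisfy Assumption \ref{as_nonde}; see the proof of \cite[Proposition 3.1]{DR25}. Since \eqref{old} implies \eqref{ball}, Corollary \ref{cor_all} contains the estimates and the solvability in \cite[Theorems 2.7 and 2.8]{DR26}. For uniformity as $\sigma\to2$, the lower bound in \cite[Assumption 2.1]{DR26} must be read without its factor $2-\sigma$, as the kernel $(2-\sigma)^2|y|^{-d-\sigma}$ shows.

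(ii) By Lemma \ref{lem_levy}, one always has $\nu_t(B_r(y))\le N|y|^{-\sigma}$ for $2r\le|y|$. Hence \eqref{ball} is automatic when $\sigma\ge d$, and in particular when $d=\sigma=1$. For $-\sum_k(-D_{kk})^{\sigma/2}$ with $\sigma<2$, a ball centered on a coordinate axis has measure comparable to $r|y|^{-1-\sigma}$. This operator therefore admits all weights exactly when $\sigma\ge d-1$.

(iii) For symmetric operators, Theorem \ref{thm_free}(i) follows from \cite{BB07} if the L\'evy \emph{measure} of $\cL_t$ is dominated by that of $-\Psi(D)$. Here only the symbols are compared, and the measures may be mutually singular. Part (ii) uses no upper bound on $L$. For second-order operators and $\alpha=1$, dimension-free estimates with this feature were obtained in \cite{KP17}.
\end{remark}

\section{A representation formula}\label{sec_rep}

In this section $L$ is any L\'evy operator. We also allow it a zeroth-order term $-c_t$, with $c$ bounded, Borel, and nonnegative, and we include $c_t$ in $\psi_t$.

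Let $(S_s)_{s\ge0}$ be the subordinator with $\bE e^{-zS_s}=e^{-sz^\alpha}$. Thus $S_s=s$ if $\alpha=1$. On $L_2(\bR)$, the semigroup $h\mapsto\bE h(\cdot-S_s)$ is generated by $-\partial_t^\alpha$, where $\partial_t^\alpha$ is the multiplier $(i\tau)^\alpha$. On $C_c^\infty((0,\infty))$ this is the Caputo derivative. For $a>0$,
\begin{equation}\label{ML}
a\int_0^\infty e^{-as}\,\bE|h(t-S_s)|\,ds\le\bM_th(t).
\end{equation}
Indeed, the law of $S$ at an independent exponential time of rate $a$ has Laplace transform $a/(a+z^\alpha)$. Its density is $-\frac{d}{dr}E_\alpha(-ar^\alpha)$, where $E_\alpha$ is the Mittag-Leffler function. This density is nonincreasing, since $r\mapsto E_\alpha(-ar^\alpha)$ is completely monotone by \cite{P48}.

For each path of $S$, the L\'evy--Khintchine formula gives a subprobability measure $\mu_{s,t}$ on $\bR^d$ with
\[
\hat\mu_{s,t}(\xi)=\exp\Big(-\int_0^s\psi_{t-S_r}(\xi)\,dr\Big).
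\]
For $f$ on $\bR^{d+1}$ and $\lambda>0$, put
\begin{equation}\label{G}
Q_sf(t,\cdot):=\bE\big[\mu_{s,t}*f(t-S_s,\cdot)\big],\qquad G_\lambda f:=\int_0^\infty e^{-\lambda s}Q_sf\,ds .
\end{equation}

\begin{lemma}\label{lem_rep}
(i) For each $r\in(1,\infty)$, $(Q_s)$ is a strongly continuous semigroup of positive contractions on $L_r(\bR^{d+1})$. On $L_2$ it acts at the frequency $\xi$ as $e^{-sA(\xi)}$, where $A(\xi):=\partial_t^\alpha+\psi_t(\xi)$ is an operator in $L_2(\bR)$. Moreover,
\[
\|e^{-sA(\xi)}\|\le\exp\big(-s\inf_t\re\psi_t(\xi)\big).
\]

(ii) Every Schwartz function $u$ on $\bR^{d+1}$ satisfies $u=G_\lambda(\partial_t^\alpha u-Lu+\lambda u)$.

(iii) The function $G_\lambda f(t,\cdot)$ depends only on the values of $f$ up to time $t$, and
\[
\lambda\|G_\lambda f(t,\cdot)\|_{L_q}\le\bM_t\big(\|f\|_{L_q(\bR^d)}\big)(t).
\]
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{FK}
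\widehat{Q_sf}(t,\xi)=\bE\Big[\exp\Big(-\int_0^s\psi_{t-S_r}(\xi)\,dr\Big)\hat f(t-S_s,\xi)\Big].
\end{equation}
For fixed $\xi$, this is the Feynman--Kac semigroup of the process $t-S_s$ with the bounded potential $t\mapsto\psi_t(\xi)$. Its generator is $-A(\xi)$, a bounded perturbation of $-\partial_t^\alpha$. This proves (ii), and also (i) for $r=2$.

By Minkowski's inequality, $\|Q_sf(t,\cdot)\|_{L_q}\le\bE\|f(t-S_s,\cdot)\|_{L_q}$ for $1\le q\le\infty$. Hence $Q_s$ is a contraction on every $L_r$, and (iii) follows from \eqref{ML}. Strong continuity passes from $L_2$ to $L_r$ by H\"older's inequality for $f\in L_1\cap L_\infty$, and then by density.
\end{proof}

\section{Continuity of the operator}\label{sec_cont}

In this section $L$ satisfies Assumption \ref{as_upper}, and $N=N(d,p,q,K_0,\Lambda,\sigma_0)$. We write $L^{(j)}:=L-J_j$.

Let $\phi(x):=(1+|x|)^{-d-1}$, and fix $\zeta\in C_c^\infty(B_2)$ with $1_{B_1}\le\zeta\le1$. Fix a Schwartz function $\eta$ such that $\hat\eta$ is supported in $\{1/2\le|\xi|\le2\}$ and $\sum_j\hat\eta(2^{-j}\xi)=1$ for $\xi\ne0$. Fix another, $\vartheta$, such that $\hat\vartheta$ is supported in $\{1/4\le|\xi|\le4\}$ and equals $1$ on the support of $\hat\eta$. Put $\Delta_jg:=\eta_j*g$, so that $\Delta_jg=\vartheta_j*\Delta_jg$.

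For $g\ge0$ we have
\begin{equation}\label{phi}
\phi_j*g\le N\bM_xg,\qquad\phi_j*g\le N\Av_j(\phi_j*g).
\end{equation}
Suppose that $|D^k\varphi|\le C\phi$ for $k\le2$. Lemma \ref{lem_levy} gives $|L^{(j)}\varphi_j|\le NC2^{j\sigma}\phi_j$, and clearly $|J_j\varphi_j|\le CJ_j\phi_j$. Thus \eqref{phi} yields
\begin{equation}\label{up}
2^{-j\sigma}|L\varphi_j|*g\le NC(1+\cT_j)\bM_xg,\qquad g\ge0 .
\end{equation}
In the other direction, $\Av_jg\le N\zeta_j*g$ and $J_j=L-L^{(j)}$. So every nonnegative test function $g$ satisfies
\begin{equation}\label{low}
\cT_jg\le N2^{-j\sigma}|L(\zeta_j*g)|+N\bM_xg .
\end{equation}

\begin{lemma}\label{lem_equiv}
Let $E$ be a standard or an odd space. If \eqref{vec} holds, then $L$ is continuous in $E$ with constant $N(1+K_1)$. If $L$ is continuous in $E$ with constant $K$, then \eqref{vec} holds with $K_1=N(1+K)$.
\end{lemma}

\begin{proof}
For $u\in\cD$, inequality \eqref{up} with $\varphi=\vartheta$ gives
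\[
|\Delta_jLu|\le N(1+\cT_j)\bM_x(2^{j\sigma}\Delta_ju).
\]
The first assertion follows from Lemma \ref{lem_vec}(i) and (ii).

For the second, Fatou's lemma allows us to take finitely many nonnegative $g_j\in C_c^\infty(\bR^d_T)$. By Lemma \ref{lem_vec}(iii), inequality \eqref{cont} extends to $\ell_2$-valued functions. We apply it to $(2^{-j\sigma}\zeta_j*g_j)_j$ and use \eqref{low}:
\[
\|(\cT_jg_j)\|_{E(\ell_2)}\le NK\big\|\big(2^{-j\sigma}(-\Delta)^{\sigma/2}(\zeta_j*g_j)\big)\big\|_{E(\ell_2)}+N\|(\bM_xg_j)\|_{E(\ell_2)} .
\]
For the operator $-(-\Delta)^{\sigma/2}$, the kernel of $\cT_0$ is at most $N(1+|y|)^{-d-\sigma_0}$, so its operators $\cT_j$ are dominated by $N\bM_x$. By \eqref{up}, the $j$-th entry in the first norm on the right is at most $N\bM_x\bM_xg_j$. Lemma \ref{lem_vec}(i) finishes the proof.
\end{proof}

At a fixed time, the vector-valued bound follows from the scalar one with the same exponent and the same weight.

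\begin{lemma}\label{lem_boot}
Fix $t$, and let $X:=L_q(\bR^d,\omega_2dx)$. If $\|\cT_j\|_{X\to X}\le K$ for all $j$, then
\[
\|(\cT_jg_j)\|_{X(\ell_2)}\le N(1+K)\|(g_j)\|_{X(\ell_2)} .
\]
\end{lemma}

\begin{proof}
The adjoints of the $\cT_j$ are the corresponding operators for the symbol $\bar\psi_t$, and $X^*=L_{q'}(\omega_2^{1-q'}dx)$ with $\omega_2^{1-q'}\in A_{q'}$. We may therefore assume $q\le2$. We restrict $j$ to a finite set and prove bounds that do not depend on this set. By the Riesz--Thorin theorem for mixed norms \cite{BP61}, every linear operator $R$ satisfies
\begin{equation}\label{RT}
\|R\|_{X(\ell_2)\to X(\ell_2)}\le\|R\|_{X(\ell_q)\to X(\ell_q)}^{q/2}\,\|R\|_{X(\ell_\infty)\to X(\ell_\infty)}^{1-q/2}.
\end{equation}
Let $B$ be the norm of $g\mapsto\sup_j\cT_j|g|$ on $X$, which is finite. The diagonal operator $(\cT_j)$ has norm at most $K$ on $X(\ell_q)$ and, by positivity, at most $B$ on $X(\ell_\infty)$. So it is enough to show that $B\le N(1+K)$.

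For $n\in\bZ$, let $R_{j,n}$ be convolution with $2^{-j\sigma}L(\zeta_j*\vartheta_{j+n})$. If $n\le0$, then $\zeta_j*\vartheta_{j+n}=\varphi_{j+n}$, where $\varphi=\zeta_{-n}*\vartheta$ satisfies $|D^k\varphi|\le N\phi$ for $k\le2$. If $n>0$, then $\zeta_j*\vartheta_{j+n}=\varphi_j$, where $\varphi=\zeta*\vartheta_n$ satisfies $|D^k\varphi|\le N2^{-n}\phi$ because $\int\vartheta=0$. In both cases \eqref{up} gives
\[
\|R_{j,n}\|_{X\to X}\le N(1+K)2^{-\beta|n|},\qquad\beta:=\min\{\sigma_0,1\}.
\]
The same number bounds the diagonal operator $(R_{j,n})_j$ on $X(\ell_q)$. On the other hand, \eqref{up} with $\varphi=\zeta$ gives $|R_{j,n}g|\le N(1+\cT_j)\bM_x\bM_xg$. So the norm of $(R_{j,n})_j$ on $X(\ell_\infty)$ is at most $N(1+B)$.

Let $0\le g\in C_c^\infty(\bR^d)$. Then $2^{-j\sigma}L(\zeta_j*g)=\sum_nR_{j,n}\Delta_{j+n}g$ in $L_2$. By \eqref{low}, \eqref{RT}, and the weighted Littlewood--Paley inequality,
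\begin{align*}
\big\|\sup_j\cT_jg\big\|_X&\le N\|g\|_X+N\sum_{n\in\bZ}\|(R_{j,n}\Delta_{j+n}g)_j\|_{X(\ell_2)}\\
&\le N(1+K)^{q/2}(1+B)^{1-q/2}\|g\|_X .
\end{align*}
Hence $1+B\le N(1+K)^{q/2}(1+B)^{1-q/2}$. Since $B$ is finite, $B\le N(1+K)$.
\end{proof}

\section{Proofs of Theorems \ref{thm_main} and \ref{thm_odd}}\label{sec_proof}

The operator $L^{(\ell)}$ is a L\'evy operator with jumps of length at most $2^{-\ell}$ and zeroth-order term $-\nu_t(\{|y|>2^{-\ell}\})$. We first estimate its semigroup at frequencies much larger than $2^\ell$. It is essential that the constants below do not depend on $m$.

\begin{lemma}\label{lem_kernel}
Let $L$ be independent of $t$ and satisfy Assumption \ref{as_nonde}. There are positive constants $m_0,c,N$, depending only on $d,\Lambda,\sigma_0$, such that for all integers $j$ and $m\ge m_0$, and with $\ell:=j-m$,
\[
\int_{\bR^d}\big|e^{sL^{(\ell)}}\vartheta_j(y)\big|(1+2^\ell|y|)^{d+1}dy\le Ne^{-cs2^{j\sigma}},\qquad s>0 .
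\]
\end{lemma}

\begin{proof}
After a dilation, $j=0$. Put $R:=2^m$. Let $\mu$ and $\mu'$ be the convolution measures of $e^{sL}$ and $e^{sL^{(\ell)}}$, and let $k:=\vartheta*\mu'$.

By Lemma \ref{lem_levy}, the symbols of $L$ and $L^{(\ell)}$ differ by at most $NR^{-\sigma}$. If $m_0$ is large, the real part of the latter is at least $c_1:=(32\Lambda)^{-1}$ on the support of $\hat\vartheta$. Hence $\|k\|_{L_\infty}\le Ne^{-c_1s}$.

Since $e^{sL}=e^{sL^{(\ell)}}e^{sJ_\ell}$ and $J_\ell$ is a positive operator, we have $\mu'\le\mu$. By \eqref{trunc} and $|1-e^{-s\psi}|\le s|\psi|$, we also have $\mu(\{|y|>\rho\})\le Ns\rho^{-\sigma}$. Thus, for $\rho\ge1$,
\[
\|k\|_{L_1}\le Ne^{-c_1s}\rho^d+N(1+s)\rho^{-\sigma_0}.
\]
The choice $\rho=e^{c_1s/(2d)}$ gives $\|k\|_{L_1}\le Ne^{-c_2s}$ with $c_2=c_2(d,\Lambda,\sigma_0)>0$.

The L\'evy measure of $L^{(\ell)}$ has compact support. For $v(x)=e^{\pm x_i/R}$, \cite[Theorem 25.17]{Sato} and Lemma \ref{lem_levy} therefore give
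\[
(\mu'*v)(0)=\exp\big(sL^{(\ell)}v(0)\big)\le\exp(NsR^{-\sigma}).
\]
It follows that $\int|k|(1+|y|/R)^{2d+2}dy\le N\exp(NsR^{-\sigma})$. By the Cauchy--Schwarz inequality, the integral in the lemma is at most $N\exp(-c_2s/2+NsR^{-\sigma})$. Increasing $m_0$, we obtain the claim with $c=c_2/4$.
\end{proof}

\begin{proposition}\label{prop}
Let $E$ be a standard or an odd space, and let $L$ satisfy Assumption \ref{as_nonde} and \eqref{vec}. Then \eqref{est} holds for $u\in\cD$, $\lambda>0$, and $f:=\partial_t^\alpha u-Lu+\lambda u$, with $N=N(d,p,q,K_0,K_1,\Lambda,\sigma_0)$.
\end{proposition}

\begin{proof}
Let $m\ge m_0$ be an integer to be chosen. Until it is chosen, the constants $N$ do not depend on it. Write $\ell=j-m$. The function $u_j:=\Delta_ju$ satisfies
\[
\partial_t^\alpha u_j-L^{(\ell)}u_j+\lambda u_j=h_j:=\Delta_jf+J_\ell u_j .
\]
Here $h_j=\vartheta_j*h_j$, and $h_j=0$ for $t\le0$. Let $\mu'_{s,t}$ be the measures of Section \ref{sec_rep} for the operator $L^{(\ell)}$. By Lemma \ref{lem_rep}(ii),
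\begin{equation}\label{uj}
|u_j(t,\cdot)|\le\int_0^\infty\bE\big[\,|\vartheta_j*\mu'_{s,t}|*|h_j(t-S_s,\cdot)|\,\big]ds .
\end{equation}
For each path, the operator $\bar L:=s^{-1}\int_0^sL_{t-S_r}dr$ satisfies Assumption \ref{as_nonde}, and $\vartheta_j*\mu'_{s,t}=e^{s\bar L^{(\ell)}}\vartheta_j$. Since $\phi_\ell(x-y)\le(1+2^\ell|y|)^{d+1}\phi_\ell(x)$, Lemma \ref{lem_kernel} gives
\[
\phi_\ell*|\vartheta_j*\mu'_{s,t}|\le Ne^{-cs2^{j\sigma}}\phi_\ell .
\]

Put $U_j:=2^{j\sigma}\phi_\ell*|u_j|$. Convolving \eqref{uj} with $\phi_\ell$ and using \eqref{ML}, we get
\[
U_j\le N\bM_t\big(1_{(0,T)}\,\phi_\ell*|h_j|\big)\quad\text{in }\bR^d_T .
\]
By \eqref{phi},
\[
\phi_\ell*|h_j|\le N\bM_x\Delta_jf+2^{-j\sigma}J_\ell U_j\le N\bM_x\Delta_jf+N2^{-m\sigma}\cT_{j-m}U_j .
\]
Let $j$ run over a finite set. Lemma \ref{lem_vec} and \eqref{vec} give
\[
\|(U_j)\|_{E(\ell_2)}\le N\|f\|_E+NK_12^{-m\sigma_0}\|(U_j)\|_{E(\ell_2)} .
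\]
The left side is finite, because $U_j\le N2^{j\sigma}\bM_x\bM_xu$. We fix $m$ so that $NK_12^{-m\sigma_0}\le1/2$, absorb the last term, and let the finite set increase to $\bZ$.

Since $|\vartheta_j|\le N\phi_j\le N2^{md}\phi_\ell$, we have $2^{j\sigma}|u_j|\le N2^{md}U_j$. Lemma \ref{lem_vec}(ii) now gives $\|(-\Delta)^{\sigma/2}u\|_E\le N\|f\|_E$, and Lemma \ref{lem_equiv} gives $\|Lu\|_E\le N\|f\|_E$.

Finally, $\partial_t^\alpha u+\lambda u=f+Lu$. By Lemma \ref{lem_rep}(ii) for the zero operator and \eqref{ML}, we have $\lambda|u|\le\bM_t(1_{(0,T)}(f+Lu))$ in $\bR^d_T$. This bounds $\lambda\|u\|_E$, and the equation then bounds $\|\partial_t^\alpha u\|_E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_odd}]
By definition (a) implies (b), and (b) is equivalent to (c) by Lemma \ref{lem_equiv}. Assume (b). The operators $\theta L-(1-\theta)(-\Delta)^{\sigma/2}$, $\theta\in[0,1]$, satisfy Assumption \ref{as_nonde} and are continuous in $E$ uniformly in $\theta$. By Lemma \ref{lem_equiv}, Proposition \ref{prop} applies to all of them with one constant. Lemma \ref{lem_solv} gives (a).
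\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $X:=L_q(\bR^d,\omega_2dx)$.

(i) The preceding proof works equally for the standard space, so well-posedness is equivalent to \eqref{vec}. If $[L]_{q,\omega_2}<\infty$, then \eqref{vec} follows by applying Lemma \ref{lem_boot} for a.e.\ $t$ and integrating in $t$.

Conversely, assume \eqref{vec}. Testing it on one function $1_B(t)g(x)$, with $B\subset(0,T)$ a bounded Borel set, we find $\|\cT_{j,t}g\|_X\le K_1\|g\|_X$ for a.e.\ $t$. Let $g$ range over a countable dense set of nonnegative functions in $X$. Fatou's lemma then gives $[L]_{q,\omega_2}\le K_1$.

By Lemma \ref{lem_levy} we always have $[L]_{2,1}\le N$. So the last assertion of Lemma \ref{lem_solv} applies and identifies the solution with $G_\lambda f$.

(ii) Let $\cR_\lambda:=\lambda\int_0^\infty e^{-\lambda s}e^{sL}ds$, which is convolution with a probability measure. Take $0\le g\in C_c^\infty(\bR^d)$ and $h\in C_c^\infty((0,4))$ with $1_{(1,3)}\le h\le1$. For $f(t,x)=h(t/n)g(x)$ and $t\in(2n,3n)$, formula \eqref{G} gives
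\[
G_\lambda f(t,\cdot)\ge\int_0^\infty e^{-\lambda s}\,\mathbb P(S_s<n)\,e^{sL}g\,ds .
\]
We use the hypothesis and the doubling property of $\omega_1$, and let $n\to\infty$. The result is $\|\cR_\lambda g\|_X\le NK\|g\|_X$. It remains to show that
\begin{equation}\label{TR}
\cT_jg\le N\bM_x\cR_\lambda g\qquad\text{for }\lambda=2^{j\sigma}.
\end{equation}

After a dilation, $j=0$. By Lemma \ref{lem_levy},
\[
(1-L)\zeta+J_0\zeta=\zeta-L^{(0)}\zeta\le N1_{B_3}.
\]
Applying $\cR_1$, we get $\zeta+\cR_1J_0\zeta\le N\cR_11_{B_3}$. Both terms on the left are nonnegative, so each is bounded by the right side. Hence
\[
J_0(\zeta*\zeta)\le N(J_0\zeta)*\cR_11_{B_3}=N(\cR_1J_0\zeta)*1_{B_3}\le N\cR_1(1_{B_3}*1_{B_3}).
\]
Since $1_{B_1}\le N\zeta*\zeta$, convolution with $g$ gives \eqref{TR}.
\end{proof}

\section{Proofs of Corollaries \ref{cor_all} and \ref{cor_range}}\label{sec_cor}

\begin{proof}[Proof of Corollary \ref{cor_all}]
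(i) We show that Assumption \ref{as_upper} and \eqref{ball} imply $[L]_{q,w}\le N$ whenever $[w]_{A_q}\le K_0$. All three conditions are invariant under dilations, so it suffices to estimate $\cT_0$.

Write $\cT_0g=\sum_{n\ge0}k^n*g$, where $k^n$ comes from the jumps with $2^n<|y|\le2^{n+1}$. By Lemma \ref{lem_levy} and \eqref{ball},
\[
\|k^n\|_{L_1}\le N2^{-n\sigma},\qquad0\le k^n\le N(1+C_\varepsilon)2^{-n(d-\varepsilon)}1_{B_{2^{n+2}}} .
\]
There is $\delta=\delta(d,q,K_0)\in(0,1)$ with $[w^{1+\delta}]_{A_q}\le N$. Convolution with $k^n$ has norm at most $N2^{-n\sigma}$ on $L_q(dx)$. It is dominated by $N(1+C_\varepsilon)2^{n\varepsilon}\bM_x$, which bounds its norm on $L_q(w^{1+\delta})$. By interpolation with change of measure \cite{St56}, its norm on $L_q(w)$ is at most
\[
N(1+C_\varepsilon)2^{n(\varepsilon-\delta\sigma)/(1+\delta)} .
\]
For $\varepsilon=\delta\sigma_0/2$ this is summable in $n$.

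Lemmas \ref{lem_equiv} and \ref{lem_boot} now show that $L$ and $\cL$ are continuous in all standard spaces. Continuity in the odd spaces follows from the case $p=q$ by Rubio de Francia extrapolation in $x$. Theorems \ref{thm_main} and \ref{thm_odd} complete the proof of (i).

(ii) Suppose that \eqref{ball} fails for some $\varepsilon$, which we may take less than $d$. Balls with rational centers and radii suffice to test \eqref{ball}. So for each $k\ge1$ there are $r_k,y_k$ with $0<2r_k\le|y_k|$ such that
\begin{equation}\label{bad}
r_k^\sigma\nu_t(B_{r_k}(y_k))\ge4^k/\rho_k,\qquad\rho_k:=(|y_k|/r_k)^{d-\varepsilon},
\end{equation}
for all $t$ in a subset of $(0,T)$ of positive measure. Choose points $z_k$ with $|z_k-z_l|\ge10(|y_k|+|y_l|)$ for $k\ne l$, and put
\begin{align*}
w_1(x)&:=1+\sum_k2^{-k}\Big(\frac{|y_k|}{r_k+|x-z_k+y_k|}\Big)^{d-\varepsilon},\\
w_2(x)&:=1+\sum_k2^{-k}\Big(\frac{|y_k|}{r_k+|x-z_k|}\Big)^{d-\varepsilon}.
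\end{align*}
On $B_{2|y_k|}(z_k)$, the terms with index $l\neq k$ are at most $2^{-l}$. All terms are $A_1$ weights with a common constant. Hence $w_1,w_2\in A_1$, and $w:=w_1w_2^{1-q}\in A_q$.

On $B':=B_{r_k}(z_k-y_k)$ we have $w_1\ge c2^{-k}\rho_k$ and $w_2\le N$. On $B'':=B_{3r_k}(z_k)$ we have $w_2\ge c2^{-k}\rho_k$ and $w_1\le N$. Therefore
\[
\big(w(B')/w(B'')\big)^{1/q}\ge c2^{-k}\rho_k .
\]
Choose $j$ with $r_k/2<2^{-j}\le r_k$. Then $\cT_{j,t}1_{B''}\ge\frac14r_k^\sigma\nu_t(B_{r_k}(y_k))$ on $B'$. By \eqref{bad}, $[L]_{q,w}\ge c2^k$ for every $k$. By Theorem \ref{thm_main}, the equation is not well posed for $\omega_2=w$.
\end{proof}

For Corollary \ref{cor_range} we need a condition on the weight alone.

\begin{lemma}\label{lem_weight}
Let $[w]_{A_q}\le K_0$ and $0\le\beta<\sigma q$. Suppose that
\begin{equation}\label{growth}
w(B_r(x+y))\le K(1+|y|/r)^\beta w(B_r(x))\quad\text{for all }x,y\in\bR^d,\ r>0 .
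\end{equation}
Then $[L]_{q,w}\le N(d,q,K_0,K,\beta,\sigma,\Lambda)$ for every $L$ satisfying Assumption \ref{as_upper}.
\end{lemma}

\begin{proof}
Again it suffices to estimate $\cT_0$. Let $g\ge0$. If $|x-z|<1$, then $\Av_0g(x)\le2^d\Av_{-1}g(z)$ and $\Av_{-1}g(z)\le\bM_xg(x)$. By Fubini's theorem and \eqref{growth},
\begin{align*}
\int(\Av_0g(x+y))^qw(x)\,dx&\le N\int(\Av_{-1}g(z))^qw(B_1(z-y))\,dz\\
&\le N(1+|y|)^\beta\int(\Av_{-1}g(z))^qw(B_1(z))\,dz\\
&\le N(1+|y|)^\beta\int(\bM_xg)^qw\,dx .
\end{align*}
Thus $\|\cT_0\|\le N\int_{|y|>1}|y|^{\beta/q}\nu_t(dy)$. This is bounded by Lemma \ref{lem_levy}, since $\beta/q<\sigma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_range}]
\textbf{Step 1.} Sufficiency.

For $w=|x|^\gamma$, the measure $w(B_r(x))$ is comparable to $r^d(r+|x|)^\gamma$. So \eqref{growth} holds with $\beta=|\gamma|$, and Theorem \ref{thm_main} gives the sufficiency in (i). This also covers (ii) when $p=q$.

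In (ii) it is enough to prove continuity, by Theorem \ref{thm_odd}. Inequality \eqref{vec} is equivalent to the same inequality for $\bar\psi_t$ in the dual space, so we may assume $q>p$. Let $s:=(q/p)'$. The hypothesis says that $d/s<\sigma p$. Choose $1<\rho_1<\rho<s$ with $d/\rho_1<\sigma p$.

Given $h\ge0$ with $\|h\|_{L_s(\bR^d)}=1$, put $W:=(\bM_xh^\rho)^{1/\rho}$. Then $h\le W$ and $\|W\|_{L_s}\le N$. By the Coifman--Rochberg theorem, $[W^{\rho_1}]_{A_1}\le N$. Hence $[W]_{A_p}\le N$ and
\[
\fint_{B_r(x+y)}W\le\Big(\fint_{B_r(x+y)}W^{\rho_1}\Big)^{1/\rho_1}\le N(1+|y|/r)^{d/\rho_1}\essinf_{B_r(x)}W .
\]
So Lemma \ref{lem_weight} gives $[L]_{p,W}\le N$. For $u\in\cD$, let $V(x)$ and $F(x)$ be the norms of $Lu(\cdot,x)$ and $(-\Delta)^{\sigma/2}u(\cdot,x)$ in $L_p((0,T),\omega_1dt)$. By Theorem \ref{thm_main} with both exponents equal to $p$,
\[
\int V^ph\,dx\le\int V^pW\,dx\le N\int F^pW\,dx\le N\|F\|_{L_q}^p .
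\]
Taking the supremum over $h$, we obtain \eqref{cont}.

\textbf{Step 2.} Necessity.

We use a variant of the example in \cite[Remark 2.7]{DR25}, where the failure for $\gamma\ge\sigma q$ was found. For a Borel map $t\mapsto y_t$ with $1\le|y_t|\le2$, let
\[
L_tv(x):=-(-\Delta)^{\sigma/2}v(x)+\sum_{n\ge1}2^{-n\sigma}\big(v(x+2^ny_t)+v(x-2^ny_t)-2v(x)\big).
\]
The symbol is real, and it lies between $|\xi|^\sigma$ and $N|\xi|^\sigma$ because $\sigma<2$. The operator $\cT_{0,t}$ is symmetric, and
\begin{equation}\label{atoms}
\cT_{0,t}1_{B_2}\ge\sum_{n\ge1}2^{-n\sigma}1_{B_1(2^ny_t)} .
\end{equation}
By Lemma \ref{lem_equiv}, it suffices to make $\cT_0$ unbounded on $E$. By duality we need only consider $\gamma\ge\sigma q$ in (i), and $d(1/q-1/p)\ge\sigma$ in (ii).

In (i), take $y_t$ constant. The $q$-th power of the norm of the right side of \eqref{atoms} in $L_q(|x|^\gamma dx)$ is at least $c\sum_n2^{n(\gamma-\sigma q)}=\infty$.

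In (ii), let $I:=(0,\min\{T,1\})$. The normalized measure $\omega_1dt$ on $I$ has no atoms, so we can choose $y_t$ to be uniformly distributed on $\{1\le|y|\le2\}$ under this measure. If $2^n<|x|<2^{n+1}$, the set of $t\in I$ with $|x-2^ny_t|<1$ has measure at least $c2^{-nd}$. By \eqref{atoms},
\[
\|\cT_01_{I\times B_2}\|_E^q\ge c\sum_{n\ge1}2^{nd}\,2^{-nq(\sigma+d/p)}=\infty .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm_free}}\label{sec_free}

No constant in this section depends on $d$ or $\alpha$. Let $L$ be a L\'evy operator, and let $\chi$ be the symbol of a time-independent L\'evy operator such that $|\chi|\le\re\psi_t$ for all $t\in\bR$. Fix $\lambda>0$, and put
\[
P:=(\lambda+\chi(D))G_\lambda .
\]
By Lemma \ref{lem_rep}(i), $P$ is a contraction on $L_2(\bR^{d+1})$.

\subsection{Equal exponents}

We use the transference theorem of Coifman and Weiss \cite{CW77}; see also \cite[Section 10.7]{HNVW17}. Let $-A$ generate a strongly continuous semigroup of positive contractions on an $L_r$ space, $1<r<\infty$, and let $k\in L_1((0,\infty))$. The theorem states that the norm of $\int_0^\infty k(s)e^{-sA}ds$ is at most the norm of convolution with $k$ on $L_r(\bR)$.

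For $\re z>0$, take $k(s)=s^{z-1}e^{-\lambda s}/\Gamma(z)$ and apply Mikhlin's theorem to $(\lambda+i\tau)^{-z}$. This gives
\[
\|(\lambda+A)^{-z}\|\le N(r)\lambda^{-\re z}(1+|z|)e^{\pi|\operatorname{Im}z|/2}.
\]
Hence $(\lambda+A)^{-z}$ extends strongly continuously to $\re z\ge0$, and
\begin{equation}\label{bip}
\|(\lambda+A)^{iy}\|_{L_r\to L_r}\le N(r)e^{2|y|},\qquad y\in\bR .
\end{equation}

\begin{lemma}\label{lem_q}
For $q\in(1,\infty)$, the norm of $P$ on $L_q(\bR^{d+1})$ is at most $N(q)$.
\end{lemma}

\begin{proof}
Let $\cA:=G_\lambda^{-1}$ and $\cB:=\lambda+\chi(D)$. Both operators satisfy \eqref{bip} on every $L_r(\bR^{d+1})$, the first by Lemma \ref{lem_rep}(i). For $\re z\ge0$, consider $P_z:=\cB^z\cA^{-z}$ on $L_2$. At the frequency $\xi$ it acts as $(\lambda+\chi(\xi))^z(\lambda+A(\xi))^{-z}$. For real $\theta>0$,
\[
\|(\lambda+A(\xi))^{-\theta}\|\le\frac1{\Gamma(\theta)}\int_0^\infty s^{\theta-1}e^{-s(\lambda+|\chi(\xi)|)}ds=(\lambda+|\chi(\xi)|)^{-\theta},
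\]
so $P_\theta$ is a contraction on $L_2$. Since $P_{\theta+iy}=P_\theta\cB^{iy}\cA^{-iy}$, we have, for $\theta\ge0$,
\[
\|P_{\theta+iy}\|_{L_2\to L_2}\le Ne^{4|y|},\qquad\|P_{iy}\|_{L_r\to L_r}\le N(r)e^{4|y|}.
\]
For $f\in L_2$, the map $z\mapsto P_zf$ is continuous for $\re z\ge0$ and analytic for $\re z>0$. This is clear if $\hat f$ has bounded support in $\xi$, and it follows in general by density.

Choose $n=n(q)\ge2$ so large that the relation
\[
\frac1q=\Big(1-\frac1n\Big)\frac1r+\frac1n\cdot\frac12
\]
defines an exponent $r\in(1,\infty)$. Stein's interpolation theorem \cite{St56} on the strip $0\le\re z\le n$ shows that $P=P_1$ has norm at most $N(q)$ on $L_q$.
\end{proof}

\subsection{Mixed norms and temporal weights}

\begin{lemma}\label{lem_mixed}
Let $p,q\in(1,\infty)$ and $[\omega_1]_{A_p}\le K_0$. Then the norm of $P$ on $L_p(\bR,\omega_1dt;L_q(\bR^d))$ is at most $N(p,q,K_0)$.
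\end{lemma}

\begin{proof}
It suffices to consider finite sums $f=\sum_k1_{B_k}(t)g_k(x)$, with bounded Borel sets $B_k\subset\bR$ and $g_k\in C_c^\infty(\bR^d)$. For such $f$, formula \eqref{G} defines $Pf=G_\lambda\tilde f$ at every time, where $\tilde f:=(\lambda+\chi(D))f$.

\textbf{Step 1.} We claim that if $f$ vanishes on $[t-R,t]\times\bR^d$, then
\begin{equation}\label{mean}
\|Pf(t,\cdot)\|_{L_q}\le\sup_{R'\ge R}\fint_{t-R'}^t\|Pf(t',\cdot)\|_{L_q}dt' .
\end{equation}
For $\rho\in(0,R)$, let $\tau:=\inf\{s:S_s>\rho\}$. Then $\tilde f(t-S_s,\cdot)=0$ for $s<\tau$. By \eqref{FK} and the strong Markov property,
\[
Pf(t,\cdot)=\bE\big[e^{-\lambda\tau}\mu_{\tau,t}*Pf(t-S_\tau,\cdot)\big].
\]
By self-similarity, $S_\tau$ has the law of $\rho Z$, where $Z\ge1$ does not depend on $\rho$. Thus $\|Pf(t,\cdot)\|_{L_q}\le\bE\|Pf(t-\rho Z,\cdot)\|_{L_q}$. Averaging over $\rho\in(0,R)$ gives \eqref{mean}.

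\textbf{Step 2.} Suppose that $P$ is bounded on $L_r(\bR;L_q)$ for some $r>1$. We prove the bound for $p>r$ and $\omega_1\in A_{p/r}$. The constants in this step depend only on $p$, $r$, $[\omega_1]_{A_{p/r}}$, and the assumed bound.

Put $V(t):=\|Pf(t,\cdot)\|_{L_q}^r$ and $F(t):=\|f(t,\cdot)\|_{L_q}^r$. Let $s>0$ and $\gamma\in(0,1)$. Since $V\in L_1(\bR)$, each component $I=(a,b)$ of the open set $\{\bM_tV>s\}$ is bounded. Suppose that $\bM_tF\le\gamma s$ at some point of $I$. Let $f_1:=f1_{(a-|I|,b)}$ and $f_2:=f-f_1$, and define $V_1,V_2$ from $f_1,f_2$ in the same way as $V$. Then
\[
\int_\bR V_1\,dt\le N\gamma s|I| .
\]
For $t\in I$ and $R'\ge|I|$, the interval $(t-R',t)$ contains $a$, and $\bM_tV(a)\le s$. So \eqref{mean} and Jensen's inequality give
\[
V_2(t)\le2^r\sup_{R'\ge|I|}\fint_{t-R'}^t(V+V_1)\,dt'\le N_1s,\qquad t\in I .
\]

Let $\kappa:=2^r(N_1+1)$, and let $t\in I$ satisfy $\bM_tV(t)>\kappa s$. Any interval around $t$ on which the average of $V$ exceeds $s$ lies in $I$. Since $V\le2^r(V_1+V_2)$, it follows that $\bM_tV_1(t)>s$. By the weak type $(1,1)$ inequality, such points form a set of measure at most $N\gamma|I|$. We apply the $A_\infty$ property of $\omega_1$ and sum over $I$. For some $\delta>0$ this gives
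\[
\omega_1\big(\{\bM_tV>\kappa s,\ \bM_tF\le\gamma s\}\big)\le N\gamma^\delta\omega_1\big(\{\bM_tV>s\}\big).
\]
By Lemma \ref{lem_rep}(iii), $V$ belongs to $L_{p/r}(\omega_1)$, and hence so does $\bM_tV$. We integrate against $s^{p/r-1}ds$ and take $\gamma$ small, and obtain
\[
\|V\|_{L_{p/r}(\omega_1)}\le N\|\bM_tF\|_{L_{p/r}(\omega_1)}\le N\|F\|_{L_{p/r}(\omega_1)} .
\]

\textbf{Step 3.} Lemma \ref{lem_q} and Step 2 with $r=q$ prove the lemma for $\omega_1=1$ and $p\ge q$. After the reflection $t\mapsto-t$, the adjoint of $P$ is the operator of the same form with the symbols $\bar\psi_{-t}$ and $\bar\chi$; this is seen at each frequency from Lemma \ref{lem_rep}(i). Duality therefore gives the case $\omega_1=1$, $p<q$. For general $\omega_1$, choose $r=r(p,K_0)\in(1,p)$ with $[\omega_1]_{A_{p/r}}\le N(p,K_0)$, and apply Step 2 once more.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_free}]
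(i) Fix $t$. We repeat the proof of Lemma \ref{lem_q} on $L_r(\bR^d)$, with $\cA=\lambda+\Psi(D)$ and $\cB=\lambda+\chi_t(D)$. This gives $\|(\lambda-\cL_t)v\|_{L_q}\le N(q)\|(\lambda+\Psi(D))v\|_{L_q}$. Now let $\lambda\to0$.

(ii) By a limit argument we may take $\lambda>0$. Let $f:=1_{(0,T)}(\partial_t^\alpha u-Lu+\lambda u)$. By Lemma \ref{lem_rep}, we have $u=G_\lambda f$ in $\bR^d_T$ and $\lambda\|u\|_E\le N\|f\|_E$. Lemma \ref{lem_mixed} with $\chi=\Psi$ then bounds $\|\Psi(D)u\|_E$, and (i) bounds $\|\cL u\|_E$.

(iii) Part (i), applied to $\Lambda^{-1}L$, gives \eqref{cont} with constant $N(q)\Lambda$. Together with (ii) and the equation, this gives \eqref{est} on $\cD$. The same applies to $\theta L-(1-\theta)\Psi(D)$ for $\theta\in[0,1]$, so Lemma \ref{lem_solv} completes the proof.
\end{proof}

\appendix

\section{Auxiliary results}\label{sec_app}

We have $\fint_{B_1}(1-\cos(\xi\cdot y))\,d\xi\ge c(d)(1\wedge|y|^2)$. One consequence is the truncation inequality
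\begin{equation}\label{trunc}
\mu(\{|y|>\rho\})\le N(d)\sup_{|\xi|\le1/\rho}|1-\hat\mu(\xi)|
\end{equation}
for probability measures $\mu$. Another is the following lemma.

\begin{lemma}\label{lem_levy}
Under Assumption \ref{as_upper}, we have $\nu_t(\{|y|>r\})\le Nr^{-\sigma}$ for all $r>0$, and
\[
|L^{(j)}_tv(x)|\le N2^{j\sigma}\sum_{k=0}^22^{-jk}\sup_{|z-x|\le2^{-j}}|D^kv(z)|
\]
for all smooth $v$. Here $N=N(d,\Lambda)$.
\end{lemma}

\begin{proof}
The symbol $r^\sigma\psi_t(\xi/r)$ satisfies the same assumption and has the L\'evy measure $r^\sigma\nu_t(r\,\cdot)$. So we may take $r=1$ and $j=0$. Averaging $\re\psi_t$ over $B_1$ gives $|a_t|+\int(1\wedge|y|^2)\nu_t(dy)\le N$. The bound on $\operatorname{Im}\psi_t$ in $B_1$ then gives $|b_t|\le N$. Taylor's formula finishes the proof.
\end{proof}

In the next lemma, functions on $\bR^d_T$ are extended by zero.

\begin{lemma}\label{lem_vec}
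The following statements hold with constants depending only on $d,p,q,K_0$.

(i) The operators $\bM_t$ and $\bM_x$ are bounded on $E$ and on $E(\ell_2)$.

(ii) For $g\in L_2(\bR^d_T)$ and $u\in\cD$,
\[
\|g\|_E\approx\|(\Delta_jg)\|_{E(\ell_2)},\qquad\|(-\Delta)^{\sigma/2}u\|_E\approx\|(2^{j\sigma}\Delta_ju)\|_{E(\ell_2)} .
\]

(iii) For independent random signs $\epsilon_j$ and finite sums, $\bE\|\sum_j\epsilon_jg_j\|_E\approx\|(g_j)\|_{E(\ell_2)}$.
\end{lemma}

\begin{proof}
For $p=q$, part (i) and the first equivalence in (ii) follow from Fubini's theorem and the weighted inequalities of \cite{AJ80} and \cite{K80}. Extrapolation in the outer variable gives the general case. For the second equivalence, note that each of $2^{j\sigma}\Delta_ju$ and $\Delta_j(-\Delta)^{\sigma/2}u$ is dominated by $N(d)\bM_x$ of the other. Part (iii) follows from the inequalities of Khintchine and Minkowski.
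\end{proof}

The last lemma passes from a priori estimates to solvability.

\begin{lemma}\label{lem_solv}
Suppose that $\Psi=|\xi|^\sigma$, or that $\Psi$ and $E$ are as in Theorem \ref{thm_free}. Let $L$ be continuous in $E$. Suppose that \eqref{est} holds with one constant for all $u\in\cD$, all $\lambda>0$, and all the operators $\theta L-(1-\theta)\Psi(D)$, $\theta\in[0,1]$. Then \eqref{eq} is well posed in $E$.

If the same hypotheses also hold in $L_2(\bR^d_T)$, then for $\lambda>0$ and $f\in\cD$ the solution is $G_\lambda f$.
\end{lemma}

\begin{proof}
By density and continuity, \eqref{est} holds for $u\in\cH(E)$ and $\lambda\ge0$. If $\lambda>0$, it controls the full norm of $\cH(E)$. If $T<\infty$, it does so uniformly in $\lambda\ge0$, because for $u\in\cD$ and $t<T$,
\[
|u(t,x)|\le\frac1{\Gamma(\alpha)}\int_0^t(t-s)^{\alpha-1}|\partial_t^\alpha u(s,x)|\,ds\le2T^\alpha\bM_t(1_{(0,T)}\partial_t^\alpha u)(t,x).
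\]
This gives uniqueness. By the method of continuity in $\theta$ and $\lambda$, and the density of $\cD$ in $E$, it remains to solve the equation for $L=-\Psi(D)$, $\lambda>0$, and $f\in\cD$.

In this case $G_\lambda$ is convolution in $(t,x)$ with a finite measure, and it is bounded on $E$. In the setting of Theorem \ref{thm_free}, this is Lemma \ref{lem_rep}(iii). If $\Psi=|\xi|^\sigma$, the kernel of $e^{sL}$ is radially decreasing, so $\lambda|G_\lambda f|\le\bM_t\bM_xf$ by \eqref{ML}. Thus $u:=G_\lambda f$ is a smooth solution that vanishes near $t=0$, and all its derivatives are bounded and lie in $E$.

The norm of $\cH(E)$ is dominated by $\sum_{k\le2}\|D_{t,x}^k\cdot\|_E$. To see this, split the jump integrals for $\partial_t^\alpha$ and $\Psi(D)$ at length $1$ and use Taylor's formula. The resulting terms are bounded by maximal functions or, for general $\Psi$, by Minkowski's inequality. Hence smooth cutoffs of $u$ at scales tending to infinity converge to $u$ in $\cH(E)$, and $u\in\cH(E)$.

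Under the additional hypothesis, the whole argument applies to $E\cap L_2(\bR^d_T)$. The solution then lies in $\cH(L_2(\bR^d_T))$, and it equals $G_\lambda f$ by Lemma \ref{lem_rep} and density.
\end{proof}

\end{document}
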